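# Lo's Condition Suffices for Large Connected Graphs Unless Almost All Vertices are Leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph with $n$ vertices and $q$ edges is *edge-graceful* if its edges can be labeled bijectively with $1,\dots,q$ so that the vertex sums are pairwise distinct modulo $n$. Lo observed that this requires $q(q+1)\equiv n(n-1)/2 \pmod n$, and Lee conjectured that a connected graph needs nothing else. We prove Lee's conjecture for all sufficiently large connected graphs in which a fixed positive proportion of the vertices are not leaves. In particular, it holds for all large connected graphs of minimum degree at least two.

## 1 Introduction

Graphs in this paper are finite and simple, and a *leaf* is a vertex of degree one. Let $G$ have $n$ vertices and $q$ edges. Given a bijection from $E(G)$ to $\{1,\dots,q\}$, the *vertex sum* $s(x)$ is the sum of the labels of the edges at $x$. The labeling is *antimagic* [4] if the vertex sums are distinct integers, and *edge-graceful* [9] if they are distinct modulo $n$. Adding all vertex sums gives Lo's necessary condition for the second property:

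$$q(q+1)\equiv \frac{n(n-1)}2 \pmod n. \tag{1}$$

The following conjecture is due to Lee (see [2, §7.3], and [8] for the case of trees).

**Conjecture 1.** *Every connected graph satisfying (1) is edge-graceful.*

Connectivity matters, since $C_3\cup C_4$ satisfies (1) and is not edge-graceful. The conjecture has been confirmed for special families, including cycles, complete graphs, certain regular graphs and several kinds of spiders [1, 2, 7, 16]. A theorem of Kaplan, Lev, and Roditty [6] covers trees with at most one vertex of degree two, and Meng [13] recently allowed two such vertices. When labels may be repeated, the analogous problem is fully understood (see [10]). As far as we know, Conjecture 1 has remained open even for large cubic graphs. We prove the following.

**Theorem 1.** *For every $\varepsilon>0$ there is an $n_0$ such that a connected graph of order $n\ge n_0$ with at least $\varepsilon n$ vertices of degree at least two is edge-graceful if and only if it satisfies (1).*

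The theorem puts no restriction on the number of edges or on the parity of $n$. It does not cover small graphs, or graphs in which almost every vertex is a leaf.

Our starting point is the proof by Lozano, Mora, Seara, and Tey [11] that caterpillars are antimagic. They save one private edge at each heavy vertex, label everything else, and then hand out the last labels in the order of the partial sums. Modulo $n$, this sorting no longer separates the sums, but it repeats each residue only a bounded number of times. That is what lets us reduce an arbitrary graph to a spanning tree with well-spread vertex weights.

To label the tree we use Kahn's matching theorem [5] and Montgomery's distributive absorption [14]. The idea of absorbing inverse pairs $\{z,-z\}$ comes from Müyesser and Pokrovskiy [15]. Lemma 6 plays the role of the regularity boosting of Glock, Kühn, Lo, and Osthus [3]. Section 2 describes the construction and Section 3 proves that it works.

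## 2 Construction of an Edge-Graceful Labeling

Let $G$ be as in Theorem 1 and satisfy (1). Labels and sums are taken in $\mathbb Z_n$. During the construction, $s(x)$ is the sum of the labels placed so far at $x$, and $x$ is *completed* once all its edges are labeled. A residue can be used as a label or as the sum of a completed vertex. We call these two uses the *sides* $L$ and $S$. A *pair* is a set $\{z,-z\}$ with $z\ne -z$.

Let $T$ be a depth-first search tree of $G$, so that every edge outside $T$ joins a vertex to an ancestor. A *cell* is a walk $u'ucvv'$ with four distinct edges, of which $uc$ and $cv$ lie in $T$. The labels of its edges are denoted by $f,a,b,g$, in this order. A *$(\theta,\delta,K)$-frame* consists of $T$, a set $H$ of *hubs*, and a family of at least $\theta n$ cells, with the following properties.

- **(F1)** $|H|\le\delta n$, and the root is a hub. Every component of $T[H]$ has at least three vertices, and one of them contains a path on four vertices. Every component of $T-H$ meets at most $K$ edges of $T$.
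- **(F2)** The vertices $u,v$ of a cell are not hubs, and no vertex outside $H$ occurs twice in the family.
- **(F3)** Either (a) all cells lie in $T$ and their ends $u',v'$ are not hubs, or (b) all vertices outside $H$ are leaves of $T$.

We fix a frame (see Lemma 1) and constants
$$0<\delta\ll\rho_S\ll\rho_L\ll\gamma\ll\theta,$$
each sufficiently small in terms of those to its right. They do not depend on $K$, and $n$ is large in terms of all of them and $K$. Unless stated otherwise, implicit constants depend only on $\theta$. Put $m=\lceil\gamma n\rceil$.

If $G\neq T$, fix an edge $e_0\notin T$. Choose $6000m$ cells with $d_T(u)+d_T(v)\le 4/\theta$ in which no vertex outside $H$ is an end of $e_0$. This is possible because at least half of the cells meet the degree bound. From now on "cell" means a chosen cell, and the others are called *spare*.

Let $A$ be the set of all vertices $u,v$ of cells. Let $T'$ be obtained from $T-A$ by deleting the components with at most two vertices, so that $H\subseteq V(T')$. The edges outside the cells are of three kinds.

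- The *free* edges are the edges of $T'$.
- The *preliminary* edges are the remaining edges of $T$, together with the following. For each vertex $x\notin H$ of a cell, we take one edge at $x$ that lies neither in $T$ nor in a cell, if there is one.
- All other edges are *background* edges. In particular, $e_0$ is one.

There are $O(\gamma n)$ preliminary edges.

**Step 1: Background edges.** Let $r$ be the number of cell edges and preliminary edges outside $T$. If $G\ne T$, the background edges receive the labels $n$ and $n+r+1,\dots,q$. The labels left for the other edges form the *stock*. It contains every nonzero residue once, and a second copy of $1,\dots,r$.

Let $W$ be the set of leaves of $T$ outside $H\cup A$ that meet a background edge. No two of them are adjacent, so each has a private background edge. Save the $k=|W|$ largest background labels $l_1<\dots<l_k$ for these private edges, and label the other background edges arbitrarily. List $W$ in nondecreasing order of partial sums, read in $\{0,\dots,n-1\}$, and give $l_j$ to the private edge of the $j$th vertex. Finally, for each even $j<k$, interchange $l_j$ and $l_{j+1}$ with probability $1/2$, independently.

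**Step 2: Preliminary edges.** We keep a set $F$ of forbidden residues, initially the solutions of $2z=0$. Whenever a residue is added to $F$, so is its negative.

Label the preliminary edges one at a time: first those outside $T$, then those in $T-A$, and then the rest. Each label is chosen so that the following values lie outside $F$, and they are then added to $F$:

- the label itself;
- the new partial sums at the ends of the edge that are not hubs;
- every difference $s(u')-s(u)$ or $s(v')-s(v)$ of a cell that the label changes, unless it involves a hub.

Write $\omega(x)$ for the partial sum at $x$ after Step 2. The *obstacles* of a cell are the residues $\pm\omega(x)$ for its vertices $x$, together with $\pm(\omega(u')-\omega(u))$ and $\pm(\omega(v')-\omega(v))$. Expressions involving a hub are omitted.

A *state* of a cell is a choice of $(a,b,s(u),s(v))$. It determines the labels
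$$f=s(u)-a-\omega(u),\qquad g=s(v)-b-\omega(v),$$
and the new partial sums $f+\omega(u')$, $a+b+\omega(c)$ and $g+\omega(v')$. The labels $f,g$, and those of the three sums that are not at hubs, are the *by-products* of the state.

To *shift* a state by $t$ is to add $(t,-t,t,-t)$ to it. This changes no sum other than $s(u)$ and $s(v)$. So once a state is known up to a shift, we count its by-products and its contributions to hubs as placed. We write $(x,x'\mid y,y')_\sigma$ for the state that has $x,x'$ on side $\sigma$ and $y,y'$ on the other side.

**Step 3: Triads and the reservoir.** A *triad on side $\sigma$* consists of three cells and residues $t_j,y_j,\hat y_j$ for $j=1,2,3$. We require $t_1+t_2+t_3=0$, and also $\hat y_j=-y_j$ if $\sigma=L$. The $j$th cell will eventually be put in *position $x$*, for some $x$, meaning the state
$$(x,\ t_j-x\mid x+y_j,\ \hat y_j-x)_\sigma .$$
All positions are shifts of each other. A triad on side $L$ always uses whole pairs on side $S$.

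The *cyclic labeling* of a triad uses the positions $x$, $x-t_1$ and $x-t_1-t_2$. On side $\sigma$ it uses these three values and their negatives. The triad is *regular* if no two of the twelve values of this labeling are equal or opposite as functions of $x$, apart from the opposite values just described.

For each $\sigma$, take $\lceil\rho_\sigma n\rceil$ triads on distinct cells, with independent uniformly random parameters, and split them into two nearly equal halves. A triad *survives* if it is regular, its by-products lie outside $F$, and none of them equals another by-product on the same side, of this or any other triad. Only surviving triads are kept, but the by-products of all triads are added to $F$.

Next, put each pair disjoint from $F$ into the *reservoir* $R$ independently with probability $\gamma$.

Triads are used as follows. Let $z_1,\dots,z_4$ be nonzero residues. Take one surviving triad on side $\sigma$ from each half, with parameters $t_j$ and $t'_j$, such that
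$$t_1+t_1'=z_1+z_2. \tag{2}$$
Put $(x_1,x_2,x_3)=(z_1,z_3,z_4)$. Give the $j$th cell of the first triad position $x_j$, and the $j$th cell of the second triad position $x_j-t_j$. On side $\sigma$ this uses $z_1,\dots,z_4$, the three pairs $\pm(x_j-t_j)$, and $-e_2,-e_3$, where
$$e_j=x_j-t_j-t'_j,\qquad e_2+e_3=z_1+z_2+z_3+z_4. \tag{3}$$

We call this an *exchange* for $z_1,\dots,z_4$ if the values $x_j-t_j$, $e_2$, $e_3$ and the values on the other side all lie in distinct pairs of $R$. The forced coincidences are exempt: the opposite sums in each cell when $\sigma=L$, and $e_2=-e_3$ when $\sum z_i=0$. An exchange involves at most $17$ pairs of $R$.

**Step 4: Selectors.** Let $h\le m$ be the number of cells in surviving triads. Extend $R$ to a set $Z$ of $m+h$ pairs, and take a set $Y$ of $2m$ further pairs, all disjoint from $F$. Add all these residues to $F$, and set aside one copy of each of them on each side.

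By Theorem 3 below, there is a bipartite graph $B$ of maximum degree at most $100$, with classes $X$ and $Y\cup Z$ and $|X|=3m$, such that $X$ can be matched onto $Y\cup Z'$ for every $m$-set $Z'\subseteq Z$. For each side $\sigma$ and each vertex of $X$ we build a *selector*. If the neighbors of that vertex are $\pm w_1,\dots,\pm w_k$, the selector has $k$ *modes*. In mode $i$ it uses the pair $\pm w_i$ on side $\sigma$, together with *private* values that are the same in all modes.

A selector is built from *links*. Given $x,x'$ and $t\ne0$, a link on side $\sigma$ consists of three cells in the states
$$(x,\ p\mid \xi_1,\ \xi_1+t)_\sigma,\qquad (p-t,\ p'\mid \xi_2,\ \xi_2+t)_\sigma,\qquad (p'-t,\ x'\mid \xi_3,\ \xi_3+t)_\sigma ,$$
where $p,p',\xi_1,\xi_2,\xi_3$ are new variables. Shifting all three cells by $t$ replaces $\{x,x'\}$ by $\{x+t,x'-t\}$ and only permutes the other values.

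A selector has two main cells, again with new variables. Their states in mode $i$ are
$$(w_i,\ p-w_i\mid \xi_1+w_i,\ \xi_2-w_i)_\sigma,\qquad(-w_i,\ p'+w_i\mid \xi_3-w_i,\ \xi_4+w_i)_\sigma .$$
Besides $\pm w_i$, they use the three sets $\{p-w_i,\,p'+w_i\}$, $\{\xi_1+w_i,\,\xi_2-w_i\}$ and $\{\xi_3-w_i,\,\xi_4+w_i\}$. Each of these gives a sequence $P_1,\dots,P_k$ of sets with a common total. Join $P_j$ to $P_{j+1}$ by a link on the appropriate side. In mode $i$, let the $j$th link use $P_j$ if $j<i$, and $P_{j+1}$ otherwise. Then each $P_j$ is used exactly once in every mode.

A selector takes fewer than $900$ cells, so there are enough cells. Each cell left over gets a state with four new variables, except that in one of them we prescribe $s(u)=0$.

The variables are chosen in turn: for the two main cells of a selector, for one link, or for one leftover cell. In each choice, the new values and by-products must lie outside $F$ and be distinct on each side. They are then added to $F$. Private values count as used from now on.

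**Step 5: Almost all free edges.** A *piece* is a component of $T'-H$ together with all the free edges that meet it. Let $\kappa_\sigma(z)$ be the number of copies of $z$ on side $\sigma$ that are neither used nor set aside. We label all pieces except for a family with at most $\delta n$ edges in total, using each $z$ at most $\kappa_\sigma(z)$ times on side $\sigma$.

**Step 6: The remaining free edges.** These edges form a forest whose components have at least three vertices. A pair of $R$ is *untouched* if neither of its set-aside elements has been used on either side. Every label and sum in this step is taken from a pair that is untouched at the time of the choice.

Fix a path with two edges in each component, except in one component, where we fix a path with three edges. Label the edges outside these paths from the outside inwards, so that each completes one vertex. Then label each two-edge path with $\xi,\xi'$. Last, label the three-edge path with $\xi,\ \tau-\xi-\xi',\ \xi'$. The constant $\tau$ is chosen so that the labels of all edges of $G$ total $1+\dots+q$. This makes sense because $a+b$ is already known for every cell.

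**Step 7: Triads and modes.** A pair of $Y\cup Z$ is *intact on side $\sigma$* if its two set-aside elements are unused on that side. Let $U_\sigma$ be the multiset of unused elements on side $\sigma$ that do not belong to intact pairs. Do the following first for $\sigma=S$ and then for $\sigma=L$.

- While $U_\sigma\neq\emptyset$, take four of its elements and perform an exchange for them, with unused triads and untouched pairs. If $|U_\sigma|=2$, first move an untouched pair of $R$ into $U_\sigma$.
- Give every remaining triad on side $\sigma$ a cyclic labeling whose values lie in untouched pairs.

Finally, on each side, choose the modes of the selectors by matching $X$ in $B$ onto the intact pairs.

## 3 Proof of Theorem 1

We use the minimax theorem and the bounded differences inequality [12]. The latter says that a function of $N$ independent variables, each affecting it by at most $C$, deviates from its mean by more than $t$ with probability at most $2e^{-2t^2/(NC^2)}$. We also use the following two results.

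**Theorem 2** (Kahn [5]). *For all $k$ and $\zeta>0$ there is $\alpha>0$ with the following property. Give nonnegative weights to the edges of a hypergraph whose edges have size at most $k$. Suppose that the edges at any vertex weigh at most $1$ in total, and the edges containing any two given vertices weigh at most $\alpha$ in total. Then there is a matching whose size is at least $1-\zeta$ times the total weight.*

**Theorem 3** (Montgomery [14]). *For large $m$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Z$, where $|X|=3m$ and $|Y|=|Z|=2m$, in which $X$ can be matched onto $Y\cup Z'$ for every $m$-set $Z'\subseteq Z$.*

Deleting at most $m$ vertices of $Z$ preserves this property, and gives the graph $B$ of Step 4.

**Lemma 1.** *Let $\delta(\cdot)$ be a positive function and let $\varepsilon>0$. There are $K$ and $\theta_1,\theta_2,\theta_3>0$ such that every large connected graph with at least $\varepsilon n$ non-leaves has a $(\theta_i,\delta(\theta_i),K)$-frame for some $i$.*

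*Proof.* Choose, in this order,
$$\theta_1=\tfrac{\varepsilon}{4},\quad \eta_1\ll\theta_1,\delta(\theta_1),\quad \theta_2=\tfrac{\eta_1}{10},\quad \eta_2\ll\theta_2,\delta(\theta_2),\quad \theta_3=\tfrac{\eta_2}{2},$$
and then a large $K$. Start the search that defines $T$ along a path on four vertices.

Every vertex set $D$ is contained in a set $H$ of size at most $3|D|+9n/\sqrt K+15$ that has the structural properties in (F1). To obtain it, add to $D$ the initial path, the vertices of degree above $\sqrt K$ in $T$, and at most $n/\sqrt K$ vertices that cut $T$ into components of order at most $\sqrt K$. Then extend each vertex to a connected triple.

Suppose first that $T$ has at most $\eta_1n$ non-leaves, and let $D$ be the set of them. At least $\varepsilon n-|H|$ vertices outside $H$ have degree at least two in $G$. They are leaves of $T$, and all their neighbors are hubs. Pairing those with a common parent gives at least $(\varepsilon n-2|H|)/2\ge\theta_1n$ cells of type (b).

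Otherwise, take a maximal family of disjoint five-vertex paths in $T$. If it has at least $\eta_2n$ members, take $D=\emptyset$. At least $\theta_3n$ of the paths avoid $H$, and they are cells of type (a).

In the remaining case, let $D$ consist of the root and the vertices of these paths. Each component of $T-D$ has diameter at most three, so it has at most two non-leaves of its own. At most $|D|$ components send two or more edges to $D$, and they send at most $2|D|$ edges in all. Hence they contain at most $4|D|$ non-leaves of $T$. Every other component contains at most three non-leaves of $T$, and none if it is a single vertex.

So at least $(\eta_1n-5|D|)/3$ components have at least two vertices and exactly one edge $uc$ to $D$. Discard those that meet $H$, and pair those with the same $c$. This gives at least $\theta_2n$ cells of type (a). ∎

**Lemma 2.** *After Step 1, each residue is the partial sum of at most nine vertices of $W$. If $|W|\ge\theta n$, the interchanges can be chosen so that, for every coset of a proper subgroup of $\mathbb Z_n$, at least $\theta n/5$ vertices of $W$ have partial sums outside that coset.*

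*Proof.* Before the interchanges, the partial sum read in $\{0,\dots,n-1\}$ plus the label $l_j$ increases strictly with $j$. These integers lie in an interval of length less than $3n$, so each residue occurs at most three times. An interchange alters a sum by exactly one, which gives the bound nine.

A coset of a proper subgroup contains no two consecutive residues. So for each even $j<k$, the $j$th sum avoids a given coset with probability at least $1/2$, and these events are independent. The bounded differences inequality and a union bound over the at most $n^2$ cosets finish the proof. ∎

**Lemma 3.** *The choices in Steps 2 and 4 can be made, and $|F|=O(\gamma n)$ throughout. Moreover:*

1. *every obstacle lies in $F$ after Step 2, and each nonzero residue is an obstacle of $O(1)$ cells;*
2. *the sums used up to the end of Step 4 are distinct;*
3. *after Step 4, each nonzero residue is the partial sum of $O(1)$ vertices of $T'-H$ that have exactly one free edge.*

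*Proof.* There are $O(\gamma n)$ choices and triads, and each adds $O(1)$ residues to $F$. A choice in Step 2 has at most $5|F|$ bad values, so it can be made.

Every vertex of a cell outside $H$ that meets a background edge also meets a preliminary edge. So an obstacle is either zero or, up to sign, a value recorded in Step 2. Values recorded at different choices are neither equal nor opposite. This proves the first item.

Each new value in Step 4 is an affine form in the $d$ new variables, with some coefficient $\pm1$ or $2$. It is therefore enough to check that no two forms on the same side are identical, since then only $O(|F|n^{d-1})$ of the $n^d$ choices are bad. The sums at $u'$ and $v'$ have the same linear parts as $f$ and $g$. In the following table, the sign is $+$ for $\sigma=L$ and $-$ for $\sigma=S$.

| | linear parts of the labels $f,g$ | sums at $c$, $\sigma=L$ | sums at $c$, $\sigma=S$ |
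|---|---|---|---|
| link | $\pm(\xi_1,\ \xi_1-p,\ \xi_2-p,\ \xi_2-p',\ \xi_3-p',\ \xi_3)$ | $p,\ p+p',\ p'$ | $2\xi_1,\ 2\xi_2,\ 2\xi_3$ |
| main cells | $\pm(\xi_1,\ \xi_2-p,\ \xi_3,\ \xi_4-p')$ | $p,\ p'$ | $\xi_1+\xi_2,\ \xi_3+\xi_4$ |

Two forms on one side share a linear part in only two situations. In the first, they differ by $t$ or by $\pm(w_i-w_j)$, which is nonzero. In the second, $\sigma=L$ and they are $s(u')$ and a value of $s(u)$ in the same cell, or likewise for $v'$ and $v$. Then they agree only if the corresponding label $a$ or $b$ is an obstacle. But that label was chosen outside $F$. In a leftover cell, the forms on each side have distinct linear parts, also when $s(u)=0$ is prescribed.

For the second item, sums produced by different choices differ because of $F$. Within a choice of Step 4, or among the surviving triads, they differ by construction. In Step 2 no edge completes both its ends. Indeed, edges outside $T$ precede the tree edges, an edge of $T-A$ has an end with a later edge to $A$, and no vertex of $A$ is completed.

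For the third item, first consider the vertices whose partial sum changed in Steps 2–4. They have values recorded in $F$, and each value occurs $O(1)$ times. Any other vertex with exactly one free edge is a leaf of $T$. It either has partial sum zero or lies in $W$, where Lemma 2 applies. ∎

**Lemma 4.** *Step 3 has an outcome in which $|R|\le m$ and the following hold.*

1. *Take at most nine nonconstant affine forms in $d\le2$ variables, with coefficients in $\{0,\pm1\}$ and arbitrary constant terms. At no fewer than $\gamma^9n^d/2$ points, all their values lie in pairs of $R$.*
2. *For each $\sigma$ and all nonzero $z_1,\dots,z_4$, there are at least $\gamma^{17}\rho_\sigma^2n/40$ exchanges, no two of which share a triad or a pair of $R$.*

*Proof.* The expected size of $R$ is at most $\gamma n/2$, so $|R|\le m$ with high probability.

For the first item, fix the triads. The forms avoid $F$ at a proportion $1-O(\gamma)$ of the points, so the expected count is at least $(1-O(\gamma))\gamma^9n^d$. Each pair affects the count by $O(n^{d-1})$. The failure probability is thus exponentially small in $n$, and there are only $O(n^9)$ lists of forms.

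For the second item, write $\rho=\rho_\sigma$. By Lemma 3, at least $\rho^2n^2/5$ choices of one triad from each half have no $z_i$ as an obstacle of any of their cells. Fix such a choice. Equation (2) holds with probability $1/n$. Condition on it, so that $t_1'=-t_1+\text{const}$. Up to sign, the linear parts are as follows.

| | by-products | values required to lie in $R$ |
|---|---|---|
| $\sigma=L$ | $y_j,\ y_j+t_j,\ t_j$, and the same with primes | $t_j;\ t_2+t_2';\ y_j;\ y_j'-t_j$ |
| $\sigma=S$ | $y_j,\ \hat y_j-t_j,\ y_j+\hat y_j$, and the same with primes | $t_j;\ t_2+t_2';\ y_j;\ \hat y_j;\ y_j'-t_j;\ \hat y_j'+t_j$ |

All these forms are uniformly distributed. By-products on the same side have distinct linear parts. So do the values in the last column, even up to sign, except for $e_2$ and $e_3$, which are governed by (3).

A value in the last column shares its linear part, up to sign, with a by-product only in a cell in which some $z_i$ is placed. Up to sign, the offset between the two forms is then $z_i$ plus an obstacle of that cell. For example, if $\sigma=L$ and $a=z_i$, then $s(u)-s(u')=z_i+\omega(u)-\omega(u')$. By our choice of triads, all these offsets are nonzero.

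Hence each unwanted coincidence between two forms has probability $O(1/n)$, and so does irregularity. The chance of meeting the set $F$ of Step 2, or a by-product of another triad, is $O(\gamma)$. It follows that the two triads give an exchange with probability at least $\gamma^{17}/(2n)$. The expected number of exchanges is therefore at least $\gamma^{17}\rho^2n/10$.

Two exchanges that share a triad impose two independent equations on three triads. Two that share only a pair of $R$ impose three independent equations on four triads. So the expected number of conflicts is $O(\rho^3n)$. Since $\rho\ll\gamma$, the largest family without conflicts has expected size at least $\gamma^{17}\rho^2n/20$.

Changing the parameters of one triad alters the survival of $O(1)$ triads and the membership of $O(1)$ pairs in $R$. It thus changes this maximum by $O(1)$, and so does changing the random decision for one pair. The bounded differences inequality and a union bound over the $z_i$ complete the proof. ∎

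The first four steps remove $O(\gamma n)$ residues over which we have little control. The next two lemmas show that the pieces can still be labeled almost perfectly.

**Lemma 5.** *For every $\theta>0$ there is $\mu>0$ such that the following holds for all $0<\nu\le\mu$. Let $I,J\subseteq\mathbb Z_n$ have size at least $(1-\mu)n$. Let $\psi_1,\psi_2$ be nonnegative functions on $I$ and $J$, each vanishing on at least $\nu n$ elements, and suppose that $\Psi=(\sum\psi_1+\sum\psi_2)/n$ is positive. Call $y$ cheap if at least $\nu n/2$ elements $x\in I$ satisfy*
$$x+y\in J\quad\text{and}\quad \psi_1(x)+\psi_2(x+y)\le(1-\mu)\Psi. \tag{4}$$
*Then the set $N$ of residues that are not cheap has fewer than $\theta n/20$ elements, or lies in a coset of a proper subgroup.*

*Proof.* Suppose not. Assume $\Psi=1$, and extend both functions by zero. Write $\phi\approx\phi'$ if $|\phi-\phi'|=O(\sqrt\mu)$ outside a set of $O(\sqrt\mu\,n)$ points.

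For $y\in N$, the nonnegative function $x\mapsto\psi_1(x)+\psi_2(x+y)$ has mean $1$, and it exceeds $1-\mu$ outside $3\mu n$ points. By Markov's inequality it is $\approx1$. Comparing two elements of $N$ gives $\psi_2(\,\cdot+t)\approx\psi_2$ for all $t\in N-N$.

The symmetric set $N-N$ contains $0$, generates $\mathbb Z_n$, and has at least $\theta n/20$ elements. Along a geodesic of its Cayley graph, the closed neighborhoods of every third vertex are disjoint. So every residue is a sum of at most $60/\theta$ elements of $N-N$. Hence $\psi_2(\,\cdot+t)\approx\psi_2$ for all $t$. By averaging, $\psi_2\approx M$ for a constant $M$, and then $\psi_1\approx1-M$.

Suppose that $M\le1/2$. The other case is symmetric. For each zero $x\in I$ of $\psi_1$, condition (4) holds for all but $O(\sqrt\mu\,n)$ values of $y$. If $\mu$ is small, it holds for at least half of the elements of $N$. Thus some $y\in N$ satisfies (4) for at least $\nu n/2$ values of $x$, a contradiction. ∎

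**Lemma 6.** *Step 5 can be carried out.*

*Proof.* Let $D_L$ and $D_S$ be the numbers of edges and of vertices in all the pieces. On each side, the selectors still need $6m$ elements and the triads need $2h$. We set aside exactly $6m+2h$. Therefore
$$\sum_z\kappa_L(z)=D_L+|E(T[H])|,\qquad \sum_z\kappa_S(z)=D_S+|H|. \tag{5}$$
Let $I$ and $J$ be the supports of $\kappa_L$ and $\kappa_S$. Each misses at most $\beta n$ residues, where $\beta=O(\gamma)$. Let $\nu>0$ be small in terms of $\delta$ and $K$.

*A fractional labeling.* A *strategy* gives each piece a probability distribution on its labelings with labels in $I$ and sums in $J$. We require each labeling of a piece with $d$ edges to have probability at most $(2/(\nu n))^d$. Let the *load* $\lambda_\sigma(z)$ be the expected number of uses of $z$ on side $\sigma$. We claim that some strategy satisfies
$$\sum_{\sigma,z}\max\{\lambda_\sigma(z)-\kappa_\sigma(z),\,0\}\le4\nu n. \tag{6}$$

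The strategies form a compact convex set. By the minimax theorem it suffices, given $[0,1]$-valued functions $\phi_L$ on $I$ and $\phi_S$ on $J$, to find a strategy with $\sum\phi_\sigma(z)(\lambda_\sigma(z)-\kappa_\sigma(z))\le4\nu n$.

Subtract from each function its $\lceil\nu n\rceil$th smallest value, and take positive parts. This gives functions $\psi_1,\psi_2$ as in Lemma 5, unless both vanish, in which case any strategy will do. By (5), the subtraction does not decrease the sum in question. Since $\kappa_\sigma\le2$, taking positive parts costs at most $4\nu n$. So it is enough to find a strategy whose expected *cost* is at most $n\Psi$, where a label $z$ costs $\psi_1(z)$ and a sum $z$ costs $\psi_2(z)$.

Label each piece from its leaves towards a root, ending with an edge to a hub if there is one. Any other edges to hubs are labeled first. Every edge then completes at most one vertex, except that the last edge of a piece with no edge to a hub completes two. There are only $O(\gamma n)$ such pieces, since each is adjacent to $A$ in $T$.

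As a rule, choose each label uniformly among the at least $(1-3\beta)n$ elements of $I$ for which the completed sums lie in $J$. Since $D_L,D_S\le n$, this has expected cost at most $n\Psi/(1-3\beta)$.

We modify the rule at certain *special* vertices, each completed by an edge that completes nothing else. If the partial sum $y$ of such a vertex is cheap just before that edge is labeled, we choose the label uniformly among the solutions of (4). This lowers our bound on the cost by at least $\mu\Psi$.

In case (b) of (F3), the special vertices are those of $W$. The spare cells show that $|W|\ge\theta n$, and the partial sums on $W$ have not changed since Step 1. By Lemmas 2 and 5, at least $\theta n/5$ of them are cheap.

In case (a), the edges $u'u$ of the spare cells form a matching, and all but $O(\gamma n)$ of them lie in pieces. Take the end nearer the root of the piece as special, and label the matching edge last among the edges below that end. We discard the $O(\gamma n)$ cases in which that end is completed by the last edge of a piece with no edge to a hub. This leaves at least $\theta n/2$ special vertices. The matching edges follow the general rule, so each partial sum $y$ takes any given value with probability at most $1/((1-3\beta)n)$. Lemma 5 gives $|N|\le n/2$, so $y$ is cheap with probability at least $2/5$.

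In both cases the expected cost is at most $n\Psi/(1-3\beta)-\mu\theta n\Psi/5$. This is at most $n\Psi$ because $\gamma\ll\theta$, and (6) follows.

*Rounding.* From here on, implicit constants may depend on $K$, and those in terms $O(1/n)$ also on $\nu$. Regard the probabilities as weights, and decrease them until $\lambda_\sigma\le\kappa_\sigma$. By (6) this loses weight at most $4\nu n$.

The labels and sums of a piece are affine forms in its labels, with coefficients $0$ and $1$. Since $T'$ has no two-vertex component, their linear parts are distinct, except that a vertex with one free edge has the linear part of that edge. Call such a vertex *bare* if its partial sum is zero. Discard every labeling in which two forms take the same value, other than the label and the sum of a bare vertex. This loses weight $O(1/n)$ per piece.

Associate the following *resources* with each residue $z$:

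- $z^0$, used by a bare vertex for both its label and its sum;
- $z^S$, used by any other sum;
- $z^L$ and, if $\kappa_L(z)=2$, also $z^{LL}$, used by the other labels.

Let $\pi(z)\le1$ be the load on $z^0$. Put $p(z^0)=\pi(z)$, $p(z^S)=p(z^L)=1-\pi(z)$ and $p(z^{LL})=1$. By splitting weights between $z^L$ and $z^{LL}$, we can make the load on each resource at most its value of $p$. Discard the labelings that use a resource with $p<\nu$. This loses weight at most $3\nu n$.

A piece and a resource share weight $O(1/n)$, and so do any two resources. Indeed, two forms with distinct linear parts take prescribed values with weight $O(n^{-2})$ in each piece. Two forms with the same linear part contribute $O(1/n)$, and by the third item of Lemma 3 this happens for only $O(1)$ vertices, given the two values.

Independently for each $z$, *open* $z^0$ with probability $\pi(z)$, and otherwise open $z^S$ and $z^L$. The resource $z^{LL}$ is always open. Keep the labelings whose resources are all open, and divide the weight of each by the product of their values of $p$.

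The expected total weight is unchanged. The load of a piece has expectation at most $1$, and so does the load of a resource conditioned on its being open. These loads have variance $O(1/n)$, because two labelings are kept independently unless they share a further residue. Hence the expected total excess of the loads over $1$ is $o(n)$.

For some outcome, removing this excess leaves a total weight that falls short of the number of pieces by only $O(\nu n)$. Apply Theorem 2 to the hypergraph whose edges consist of a piece and the resources of one of its labelings. The resulting matching labels all but $O(\nu n)$ pieces. These have at most $\delta n$ edges when $\nu$ is small. ∎

### 3.1 Proof of Feasibility

Lemma 1 provides the frame, and Lemmas 2–6 cover Steps 1–5. It remains to justify Steps 6 and 7.

Each choice in Step 6 involves at most seven nonconstant forms, whose linear parts are distinct on each side. On the three-edge path, for instance, the sums have linear parts $\xi,-\xi',-\xi,\xi'$. A cyclic labeling of a regular triad involves at most nine forms up to sign. During the whole construction only $O(\rho_Ln)$ pairs of $R$ are touched. These pairs and the unwanted coincidences exclude $O(\rho_Ln^d)$ points. Since $\rho_L\ll\gamma$, the first item of Lemma 4 always leaves a valid choice.

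We next show that $U_\sigma$ has even size and total zero when its turn comes. After Step 6, the number of unused elements on each side is $6m$ plus twice the number of cells in unfinished triads. So $|U_\sigma|$ is even.

Now imagine giving arbitrary positions to the cells of the unfinished triads and arbitrary modes to the selectors, ignoring repetitions. By the choice of $\tau$, the labels total $1+\dots+q$. The vertex sums then total $q(q+1)$, which by (1) is the sum of all elements of $\mathbb Z_n$.

The selected pairs contribute zero to these totals. On side $S$, so does every triad. On side $L$, so does every triad on that side, and these are the only unfinished ones when $U_L$ is treated. Hence the unused elements total zero, and so does $U_\sigma$.

The elements of $U_\sigma$ are nonzero, since the stock does not contain $0$ and the sum $0$ was used in Step 4. An exchange removes four elements from $U_\sigma$ and inserts $e_2,e_3$, or inserts nothing if the four elements total zero. By (3), the total stays zero. Thus $U_\sigma$ is emptied after at most $|U_\sigma|/2+1$ exchanges.

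By (5), we have $|U_S|=O(\delta n)$ after Step 6. While $U_S$ is treated, only $O(\delta n)$ triads are used and $O(\delta n)$ pairs are touched. Since $\delta\ll\rho_S$, the second item of Lemma 4 always supplies an exchange.

Once the triads on side $S$ are finished, $|U_L|=O(\rho_Sn)$ and $O(\rho_Sn)$ pairs have been touched. Since $\rho_S\ll\rho_L$, the same argument applies to $U_L$. Triads on side $L$ use whole pairs on side $S$, and cyclic labelings use whole pairs on their own side. Therefore $U_S$ and $U_L$ both end up empty.

### 3.2 Proof of Correctness

When all triads are finished, the unused elements on each side are exactly those of the intact pairs. There are $6m$ of them, two for each selector on that side. All $2m$ pairs of $Y$ are intact, because Steps 6 and 7 take pairs only from $R\subseteq Z$. So exactly $m$ pairs of $Z$ are intact, and $B$ has the matching required in Step 7.

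With the corresponding modes, the selectors use every intact pair exactly once. Choosing a mode only shifts cells, so it alters no by-product and no sum at a hub.

Every element of the stock is now the label of exactly one edge outside the background, and every residue is the sum of exactly one vertex. Replacing the stock residues by the integers $1,\dots,n-1,n+1,\dots,n+r$ that they represent gives an edge-graceful labeling of $G$. Since (1) is also necessary, Theorem 1 follows. ∎

## 4 Conclusions and Open Problems

Theorem 1 settles Conjecture 1 for all large connected graphs of minimum degree at least two, and for all large connected graphs of any fixed maximum degree.

For a $d$-regular graph we have $q=dn/2$. Condition (1) then always holds when $n$ is odd, and never holds when $n\equiv2\pmod4$. When $4\mid n$, it holds exactly if $d$ is odd. This gives the following classification.

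**Corollary 1.** *There is an $n_0$ such that a connected $d$-regular graph of order $n\ge n_0$ is edge-graceful if and only if $n$ is odd, or $4\mid n$ and $d$ is odd.*

The proof needs linearly many non-leaves, both for the cells and for the special vertices of Lemma 6. A leaf offers no freedom of this kind, because its sum equals its label.

**Open problem 1.** *Does Conjecture 1 hold for large connected graphs with more edges than vertices in which almost all vertices are leaves?*

Our argument also gives no useful bound on $n_0$.

**Open problem 2.** *Is every connected cubic graph whose order is divisible by four edge-graceful?*

## References

[1] S. Cabaniss, R. Low, and J. Mitchem. On edge-graceful regular graphs and trees. *Ars Combin.* 34 (1992), 129–142.

[2] J. A. Gallian. A dynamic survey of graph labeling. *Electron. J. Combin.*, #DS6.

[3] S. Glock, D. Kühn, A. Lo, and D. Osthus. The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$. *Mem. Amer. Math. Soc.* 284 (2023).

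[4] N. Hartsfield and G. Ringel. *Pearls in Graph Theory*. Academic Press, 1990.

[5] J. Kahn. A linear programming perspective on the Frankl–Rödl–Pippenger theorem. *Random Structures Algorithms* 8 (1996), 149–157.

[6] G. Kaplan, A. Lev, and Y. Roditty. On zero-sum partitions and anti-magic trees. *Discrete Math.* 309 (2009), 2010–2014.

[7] J. Keene and A. Simoson. Balanced strands for asymmetric, edge-graceful spiders. *Ars Combin.* 42 (1996), 49–64.

[8] S. M. Lee. A conjecture on edge-graceful trees. *Scientia* 3 (1989), 45–47.

[9] S. Lo. On edge-graceful labelings of graphs. *Congr. Numer.* 50 (1985), 231–241.

[10] R. M. Low, U. Odabaşı, and D. Roberts. The entire integer-antimagic spectra of connected graphs. arXiv:2611.36796.

[11] A. Lozano, M. Mora, C. Seara, and J. Tey. Caterpillars are antimagic. *Mediterr. J. Math.* 18 (2021), article 39. arXiv:1812.06715.

[12] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.

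[13] L. Meng. Trees of odd order with at most two vertices of degree two are edge-graceful. arXiv:2608.23881.

[14] R. Montgomery. Spanning trees in random graphs. *Adv. Math.* 356 (2019), 106793.

[15] A. Müyesser and A. Pokrovskiy. A random Hall–Paige conjecture. arXiv:2204.09666.

[16] D. Small. Regular (even) spider graphs are edge-graceful. *Congr. Numer.* 74 (1990), 247–254.
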